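\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title[Steady low Mach number limit with large temperature variations]
{Low Mach Number Limit of Steady Thermally Driven Fluid with Large Temperature Variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
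We study steady compressible heat-conducting flows in a bounded three-dimensional
domain, induced by thermal creep along the wall. Huang, Wang and Wang justified the
low Mach number limit of such flows, with rate $O(\e)$, for wall temperatures close
to a constant. We replace their hypothesis by an explicit bound on the product of
three factors: the distance of the Prandtl number from one, the relative oscillation
of the wall temperature, and a Reynolds number. At Prandtl number one the bound is
void, so strong solutions exist at small Mach number, and the limit holds, for
arbitrarily large data. At any Prandtl number the wall temperature is arbitrary if
the creep is weak. For all but finitely many creep amplitudes the rate of convergence
is $\e^2$, which is optimal whenever the creep does not vanish. The proof rests on an
energy identity obtained by testing the momentum equation with the momentum instead
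of the velocity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main Result}

\subsection{Introduction}
Let $\Omega\subset\R^3$ be a bounded domain with $C^4$ boundary and outer unit normal
$n$. A steady flow of an ideal gas with Mach number $\e\in(0,1]$ is governed by
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\dv(\rho^\e\fu^\e)=0,\\
&\rho^\e\fu^\e\cdot\nabla\fu^\e+\nabla P^\e=\e\dv\mathbb S(\nabla\fu^\e),\\
&\rho^\e\fu^\e\cdot\nabla\theta^\e+P^\e\dv\fu^\e
 =\e\kappa\Delta\theta^\e+\e\Psi(\nabla\fu^\e).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho^\e$, the velocity $\fu^\e$ and the temperature
$\theta^\e$, and $P^\e=\rho^\e\theta^\e$. With $D(u)$ the symmetric gradient,
\[
\mathbb S(\nabla u)=2\mu D(u)+\lambda\dv u\,\mathbb I,\qquad
\Psi(\nabla u)=\mathbb S(\nabla u):D(u).
\]
The coefficients are constants with $\mu,\kappa>0$ and $2\mu+3\lambda\ge0$. We write
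$Lu=\dv\mathbb S(\nabla u)=\mu\Delta u+(\mu+\lambda)\nabla\dv u$. We prescribe
\begin{equation}\label{BC}
\theta^\e=T_w,\quad \fu^\e=\e g\quad\text{on }\partial\Omega,\qquad
\int_\Omega\rho^\e=M>0,
\end{equation}
where $T_w>0$ and $g\cdot n=0$. The main example is the thermal creep condition
$g=h(T_w)\nabla_\tau T_w$, with $h$ smooth and $\nabla_\tau$ the tangential gradient.
If $\fu^\e/\e\to u$ as $\e\to0$, the formal limit is
\begin{equation}\label{Lim}
\left\{\begin{aligned}
&\nabla(\rho\theta)=0,\qquad \dv(\rho u)=0,\\
&\rho u\cdot\nabla u+\nabla p=Lu,\\
&\kappa\Delta\theta=2\rho u\cdot\nabla\theta,\\
&\theta=T_w,\quad u=g\quad\text{on }\partial\Omega,\qquad
 \textstyle\int_\Omega\rho=M,\quad\int_\Omega p=0.
\end{aligned}\right.
\end{equation}
Thus a velocity of size $\e$ changes the temperature at order one. This is a form of
Sone's ghost effect \cite{Sone}.

For the time-dependent equations, the limit with large temperature variations is
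known on short time intervals. It was proved by Alazard \cite{Al} without boundaries,
by Ju--Ou \cite{JO} and Sun \cite{Sun} for slip conditions, and recently by
Gu--Jiang--Ju--Ou \cite{GJJO} for insulated no-slip walls. Global weak solutions of
the time-dependent limiting system were constructed in \cite{BES,Liao,BGZ} for
density-dependent viscosities suitably related to the conductivity. These works use
the solenoidal modified velocity, here $u-\frac{\kappa}{2\rho\theta}\nabla\theta$,
which is not tangent to a wall that exchanges heat.

Less is known for steady flows. The results of Beir\~ao da Veiga \cite{BdV},
Choe--Jin \cite{CJ} and Dou--Jiang--Jiang--Yang \cite{DJJY} have the incompressible
Navier--Stokes equations as their limit. Esposito--Guo--Marra--Wu \cite{EGMW1,EGMW2}
derived the ghost effect system from the steady Boltzmann equation for small wall
temperature gradients. The closest work is that of Huang, Wang and Wang
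\cite[Theorem 1.1]{HWW}. They assume the creep condition and that $T_w-1$ is small in
$H^5(\partial\Omega)$. For every $\e\in(0,1)$ they construct a solution of
\eqref{NS}--\eqref{BC}, unique within a prescribed expansion, which converges to a
solution of \eqref{Lim} at rate $O(\e)$. To our knowledge, neither the solvability of
\eqref{Lim} nor the steady limit has been established for large temperature
variations. This is the subject of the present paper.

\subsection{Formulation and main result}
Throughout, $T_w,g\in H^{5/2}(\partial\Omega)$. For the creep condition,
$T_w\in H^{7/2}(\partial\Omega)$ is enough. Let $H^j_*$ be the subspace of
$H^j(\Omega)$ of functions with zero mean, and put
\[
E=H^2\times H^1_*\times H^2,\qquad
E_+=\{U=(u,p,\theta)\in E:\min\theta>0\}.
\]
In \eqref{Lim} the density is determined by the temperature:
\[
\rho=\rho_\theta:=P_\theta/\theta,\qquad P_\theta:=M\Big/\int_\Omega\theta^{-1}.
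\]
So we regard solutions of \eqref{Lim} as points of $E_+$. A solution is
\emph{nondegenerate} if the linearization of \eqref{Lim} about it, with
$\rho=\rho_\theta$ and zero boundary data, has only the zero solution in $E$.

A \emph{strong solution} of \eqref{NS}--\eqref{BC} is a solution
$(\rho^\e,\fu^\e,\theta^\e)\in H^2\times H^3\times H^3$ with $\rho^\e,\theta^\e>0$.
With $\bar P^\e$ the mean of $P^\e$, we associate to it
\[
U^\e=(u^\e,p^\e,\theta^\e),\qquad u^\e=\fu^\e/\e,\qquad p^\e=(P^\e-\bar P^\e)/\e^2 .
\]
Write $N(U)=\|u\|_{H^3}+\|p\|_{H^2}$. The solutions we construct satisfy
\begin{equation}\label{unif}
N(U^\e)+\|\theta^\e\|_{H^3}+\|\rho^\e\|_{H^2}\le C,\qquad \rho^\e,\theta^\e\ge C^{-1},
\end{equation}
with $C$ independent of $\e$. In particular $\|\nabla P^\e\|_{H^1}\le C\e^2$. The
error with respect to a solution $U_0=(u_0,p_0,\theta_0)$ of \eqref{Lim}, with
density $\rho_0$, is
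\[
\cE^\e(U_0)=\|u^\e-u_0\|_{H^2}+\|p^\e-p_0\|_{H^1}
+\|\rho^\e-\rho_0\|_{H^2}+\|\theta^\e-\theta_0\|_{H^3}.
\]
Finally, let $\theta_*=\min T_w$ and $\theta^*=\max T_w$, and define
\begin{gather*}
\Pra=\frac{2\mu}{\kappa},\qquad \Theta=\frac{\theta^*}{\theta_*},\qquad
\Rey=\frac{M\theta^*}{\mu|\Omega|}\Big\|\frac{g}{T_w}\Big\|_{H^{5/2}(\partial\Omega)},\\
\cR=\Theta\,\Rey\,\sqrt{1+\Theta(1+\Pra)\Rey}.
\end{gather*}
Here $\Pra$ is the Prandtl number, since the specific heat at constant pressure is $2$.

\begin{theorem}\label{thm1}
There is $c_\Omega>0$, depending only on $\Omega$, with the following property. Assume
\begin{equation}\label{H}
|\Pra-1|\,(\Theta-1)\,\cR\le c_\Omega .
\end{equation}
In particular, if $\Pra=1$ then $T_w$, $g$ and $M$ are arbitrary.
\begin{enumerate}
\item[(i)] There are a nonempty compact set $\cS\subset E_+$ of solutions of
\eqref{Lim} and constants $\e_0,\alpha,C>0$ such that, for $0<\e\le\e_0$, problem
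\eqref{NS}--\eqref{BC} has a strong solution satisfying \eqref{unif} and
\[
\min_{U_0\in\cS}\cE^\e(U_0)\le C\e^{\alpha}.
\]
\item[(ii)] For all but finitely many $t\in[0,1]$, system \eqref{Lim} with data
$(T_w,tg)$ has a nondegenerate solution. For these data, Theorem \ref{thm2}{\rm(i)}
gives convergence to that solution at rate $\e^2$.
\end{enumerate}
\end{theorem}

The next theorem does not assume \eqref{H}.

\begin{theorem}\label{thm2}
Let the Prandtl number be arbitrary.
\begin{enumerate}
\item[(i)] Let $U_0$ be a nondegenerate solution of \eqref{Lim}. For small $\e$,
problem \eqref{NS}--\eqref{BC} has a strong solution satisfying \eqref{unif} and
\begin{equation}\label{rate}
\cE^\e(U_0)\le C\e^2 .
\end{equation}
For each large $K$ there is $r>0$ such that, for small $\e$, it is the only strong
solution with $N(U^\e)\le K$ and $\|U^\e-U_0\|_E\le r$.
\item[(ii)] Let $T_0\in H^{5/2}(\partial\Omega)$ be any positive function, with
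harmonic extension $\theta_h$. There are $\delta,r_0,C>0$ such that, if
$\|T_w-T_0\|_{H^{5/2}}+\|g\|_{H^{5/2}}\le\delta$, then for \emph{every} $\e\in(0,1]$
problem \eqref{NS}--\eqref{BC} has exactly one strong solution with
$N(U^\e)+\|\theta^\e-\theta_h\|_{H^2}\le r_0$. It satisfies \eqref{unif} and
\eqref{rate} for a solution $U_0$ of \eqref{Lim}.
\item[(iii)] Let $g\not\equiv0$, and consider any family of strong solutions
satisfying \eqref{unif}. There is $c>0$ such that, for small $\e$ and every solution
$U_0$ of \eqref{Lim},
\[
\|\rho^\e-\rho_0\|_{H^2}+\|\theta^\e-\theta_0\|_{H^2}\ge c\,\e^2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm2}{\rm(ii)} with $T_0\equiv1$ recovers the existence and convergence
result of \cite{HWW} in the same norms. The rate $\e$ is replaced by the optimal rate
$\e^2$, the data are less regular, and uniqueness holds in a fixed ball without
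reference to an expansion.
\end{remark}

\begin{remark}
Condition \eqref{H} holds once any one of its three factors is small enough, whatever
fixed bounds are given for the other two. It therefore covers arbitrary data with
$\Pra$ in an interval around $1$; arbitrary $\Pra$ and $T_w$ with weak creep or small
mass; and arbitrary $\Pra$ and $\Rey$ with small oscillation of $T_w$. For the creep
condition, replacing $g$ by $tg$ means replacing $h$ by $th$. If $\Pra=1$, the
exceptional amplitudes in Theorem \ref{thm1}{\rm(ii)} form a locally finite subset of
$\R$.
\end{remark}

\begin{remark}
One would like Theorem \ref{thm1} without condition \eqref{H} for every Prandtl
number. We neither prove nor disprove this. When $\Pra\ne1$ and \eqref{H} fails, the
cubic term in \eqref{key} below is not controlled by our argument, and only Theorem
\ref{thm2} applies.
\end{remark}

\subsection{The main ingredients in proof}
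The usual energy estimate for \eqref{Lim} contains the pressure work $\int p\dv u$,
which has no sign. We test instead with the solenoidal momentum $m=\rho u$. Convection
and viscosity then each produce a cubic term, and the heat equation shows that the two
are proportional. For $g=0$ the result is
\begin{equation}\label{key}
\mu\int_\Omega\theta|\nabla m|^2+\frac{1-\Pra}{2}\int_\Omega(m\cdot\nabla\theta)|m|^2=0 .
\end{equation}
The unknown $m$ and the coefficient $\mu-\kappa/2$ already appear in
\cite[(2.3)]{HWW}, where the corresponding term is treated as a small perturbation.
The value $\Pra=1$ is also the one singled out by the Reynolds analogy of boundary
layer theory. Combining \eqref{key} with a cut-off extension of Leray--Hopf type (see
\cite{Galdi}), we obtain a region in which the limiting problem has nonzero
Leray--Schauder degree.

Large solutions may be degenerate, so we do not expand around one of them. We transfer
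the degree directly to the compressible problem, which after rescaling depends on $\e$
only through $\e^2$. The perturbation $\e^2\dv(pu)$ loses a derivative, and we keep it
in the linear operator. That operator is inverted by ideas from \cite{MN,Valli,BdV}:
tangential differentiation, an equation for $\Delta p$, and the method of continuity.

Finally, the limiting problem is real analytic. The \L ojasiewicz inequality gives the
rate $\e^\alpha$. A parity count of real branches, in the spirit of Dancer
\cite{Dancer} and Buffoni--Toland \cite{BT}, gives nondegenerate solutions.

Section 2 treats \eqref{Lim}, and Section 3 the linear problem. Section 4 contains the
estimates uniform in $\e$, and Section 5 completes the proofs.

\smallskip
\noindent\textbf{Notations:} Integrals are over $\Omega$, $\|\cdot\|_q$ is the $L^q$
norm, and $\Pi f$ is $f$ minus its mean. The norm of $E$ is the sum of the norms of
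its factors. We use the standard Dirichlet estimates for the Laplace, Lam\'e and
Stokes operators \cite{BF,Galdi}, the basic properties of the Leray--Schauder degree
\cite{Deim}, and the product rules $H^2\cdot H^j\subset H^j$ for $j=0,1,2$.

\section{Solvability of the Limiting System \eqref{Lim}}

\subsection{A fixed point formulation}
For $U=(u,p,\theta)\in E_+$ define $\cT_0U=(u^+,p^+,\theta^+)$ by solving, in this order,
\begin{equation}\label{T0}
\left\{\begin{aligned}
&\kappa\Delta\theta^+=2\rho_\theta u\cdot\nabla\theta,
 &&\theta^+|_{\partial\Omega}=T_w,\\
&-Lu^++\nabla p^+=-\rho_\theta u\cdot\nabla u,\quad
 \dv u^+=P_\theta^{-1}\Pi(\rho_\theta u\cdot\nabla\theta^+),
 &&u^+|_{\partial\Omega}=g .
\end{aligned}\right.
\end{equation}
The source in the first line lies in $H^1$, so $\theta^+\in H^3$. The sources in the
second line then lie in $H^1$ and $H^2_*$. Hence $\cT_0$ takes values in
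$H^3\times H^2_*\times H^3$, which is compactly embedded in $E$.

The map $\cT_0$ is built from bounded multilinear maps and inversions in the Banach
algebras $H^2$ and $\R$. It is therefore real analytic in $(U,T_w,g)$. For bounded
data, it and its derivatives are bounded on each of the convex sets
\[
\cB_\Lambda=\{U\in E:\|U\|_E\le\Lambda,\ \theta\ge\Lambda^{-1}\}.
\]
Put $\Phi=I-\cT_0$. Then $\Phi'(U)$ is a compact perturbation of the identity, and
$\Phi$ is proper on $\cB_\Lambda$.

If $u\cdot n=0$ on $\partial\Omega$, then
\begin{equation}\label{proj}
\dv(\rho\theta u)-\Pi(\rho u\cdot\nabla\theta)=\Pi\big(\theta\dv(\rho u)\big).
\end{equation}
The map $f\mapsto\Pi(\theta f)$ is injective on functions of zero mean, because
$c/\theta$ has zero mean only for $c=0$. So \eqref{proj} vanishes if and only if
$\dv(\rho u)=0$, and the same is true of the linearizations at a solution.
Consequently, the zeros of $\Phi$ are exactly the solutions of \eqref{Lim}, and a
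solution $U_0$ is nondegenerate exactly when $\Phi'(U_0)$ is invertible.

\begin{lemma}\label{rest}
Let $g=0$, and let $\theta_h$ be the harmonic extension of $T_w$. Then
$U_*=(0,0,\theta_h)$ is a nondegenerate solution of \eqref{Lim}.
\end{lemma}

\begin{proof}
The linearized system is
\[
\dv(\dot u/\theta_h)=0,\qquad -L\dot u+\nabla\dot p=0,\qquad
\kappa\Delta\dot\theta=2\rho_{\theta_h}\dot u\cdot\nabla\theta_h .
\]
Test the second equation with the solenoidal field $v=\dot u/\theta_h\in H^1_0$. Since
$\Delta\theta_h=0$,
\[
0=\int\nabla(\theta_hv):\nabla v
=\int\theta_h|\nabla v|^2+\frac12\int\nabla\theta_h\cdot\nabla|v|^2
=\int\theta_h|\nabla v|^2 .
\]
Hence $\dot u=0$, and then $\dot p=\dot\theta=0$.
\end{proof}

\subsection{A priori estimates}
By the maximum principle, every solution of \eqref{Lim} satisfies
\begin{equation}\label{max}
\theta_*\le\theta\le\theta^*,\qquad M\theta_*/|\Omega|\le P_\theta\le M\theta^*/|\Omega| .
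\end{equation}

\begin{lemma}\label{energy}
There are $c_1,C_1>0$, depending only on $\Omega$, such that for every solution of
\eqref{Lim} the momentum $m=\rho u$ satisfies
\[
|\Pra-1|(\Theta-1)\|m\|_3\le c_1\mu
\quad\Longrightarrow\quad
\|m\|_{H^1}+\|m\|_3\le C_1\mu\cR .
\]
\end{lemma}

\begin{proof}
In this proof constants depend only on $\Omega$. Since $u=\theta m/P_\theta$, there is
$\pi\in H^1$ with
\begin{equation}\label{meq}
m\cdot\nabla(\theta m)-\mu\Delta(\theta m)+\nabla\pi=0,\qquad \dv m=0,\qquad
\mu\Delta\theta=\Pra\,m\cdot\nabla\theta .
\end{equation}
The boundary value $m_w=P_\theta g/T_w$ is tangential, and
$\|m_w\|_{H^{5/2}}\le B:=\mu\Rey$ by \eqref{max}.

\emph{Step 1. Extension of the boundary value.} By the trace theorem there is
$\psi\in H^4(\Omega)\subset C^2(\overline\Omega)$ with $\|\psi\|_{H^4}\le CB$ such
that $\psi=0$ and $\partial_n\psi=m_w\times n$ on $\partial\Omega$. Then
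$\operatorname{curl}\psi=n\times(m_w\times n)=m_w$ on $\partial\Omega$.

Let $d$ be the distance to $\partial\Omega$, and let $\chi\in C_c^\infty([0,1))$ equal
$1$ near $0$. For $0<\delta\le\delta_0(\Omega)$ put
\[
a=\operatorname{curl}\big(\chi(d/\delta)\psi\big).
\]
This field is solenoidal, equals $m_w$ on $\partial\Omega$, and is supported in
$\Omega_\delta=\{d<\delta\}$. Since $|\psi|\le CBd$,
\begin{equation}\label{ext}
|a|+\delta|\nabla a|\le CB,\qquad
\|\nabla a\|_2+\delta\|\Delta a\|_2\le CB\delta^{-1/2}.
\end{equation}
Let $v=m-a\in H^1_0$ and $J=\|\nabla v\|_2$. Poincar\'e's inequality in the layer gives
\begin{equation}\label{layer}
\|v\|_{L^2(\Omega_\delta)}\le C\delta J,\qquad
\|m\|_{L^2(\Omega_\delta)}\le C(\delta J+B\delta^{1/2}).
\end{equation}

\emph{Step 2. The energy identity.} Testing \eqref{meq} with $v$ gives $I(v)+I(a)=0$,
where
\[
I(\phi)=\int\big(m\cdot\nabla(\theta\phi)\big)\cdot v+\mu\int\nabla(\theta\phi):\nabla v .
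\]
Because $\dv m=0$, the first integral in $I(v)$ equals
$\frac12\int(m\cdot\nabla\theta)|v|^2$. The second term equals
$\mu\int\theta|\nabla v|^2-\frac\mu2\int\Delta\theta\,|v|^2$. By the last equation of
\eqref{meq},
\begin{equation}\label{Iv}
I(v)=\mu\int\theta|\nabla v|^2+\frac{1-\Pra}{2}\int(m\cdot\nabla\theta)|v|^2 .
\end{equation}
One more integration by parts shows that
\begin{equation}\label{cubic}
\Big|\int(m\cdot\nabla\theta)|v|^2\Big|
=\Big|\int(\theta-\theta_*)\,m\cdot\nabla|v|^2\Big|
\le C(\theta^*-\theta_*)\|m\|_3J^2 .
\end{equation}

In $I(a)$ we remove every derivative from $\theta$. Summing over $i$, we have
\begin{align*}
\mu\int a_i\nabla\theta\cdot\nabla v_i
&=-\mu\int(a\cdot v)\Delta\theta-\mu\int v_i\nabla a_i\cdot\nabla\theta\\
&=\Pra\int\theta\,m\cdot\nabla(a\cdot v)+\mu\int\theta(\nabla a:\nabla v+v\cdot\Delta a).
\end{align*}
It follows that
\[
I(a)=(\Pra-1)\int\theta\,a\cdot(m\cdot\nabla v)+\Pra\int\theta\,v\cdot(m\cdot\nabla a)
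+\mu\int\theta(2\nabla a:\nabla v+v\cdot\Delta a).
\]
By \eqref{ext} and \eqref{layer},
\begin{equation}\label{Ia}
|I(a)|\le C\theta^*BJ\big[(1+\Pra)(\delta J+B\delta^{1/2})+\mu\delta^{-1/2}\big].
\end{equation}

\emph{Step 3. Choice of $\delta$.} Put $\beta=\Theta(1+\Pra)\Rey$. Combining
\eqref{Iv}--\eqref{Ia} and dividing by $\mu\theta_*$, we find
\[
J^2\le C(c_1+\beta\delta)J^2+CB\big(\beta\delta^{1/2}+\Theta\delta^{-1/2}\big)J .
\]
Take $c_1$ small and $\delta=c/(1+\beta)$ with $c$ small. Then
$J\le CB\Theta(1+\beta)^{1/2}=C\mu\cR$. By \eqref{ext}, $\|a\|_{H^1}\le C\mu\cR$ as
well, and the lemma follows.
\end{proof}

\begin{lemma}\label{reg}
If a solution of \eqref{Lim} satisfies $\|m\|_{H^1}+\|g\|_{H^{5/2}}\le K$, then
$\|U\|_E\le C$, where $C$ depends only on $K,T_w,\Omega,M,\mu,\lambda,\kappa$.
\end{lemma}

\begin{proof}
The heat equation gives $\|\theta\|_{H^2}\le C(1+\|m\|_4\|\nabla\theta\|_4)$. Since
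$\|\nabla\theta\|_4^2\le C\|\theta\|_\infty\|\theta\|_{H^2}$, \eqref{max} shows that
$\theta$ is bounded in $H^2$. Then $m\cdot\nabla\theta$ is bounded in $L^3$, so
$\theta$ is bounded in $W^{2,3}$. Also $u=\theta m/P_\theta$ is bounded in $H^1$, and so
\[
\|m\|_{W^{1,3}}\le C\|u\|_{W^{1,3}}\le C\|u\|_{H^2}^{1/2}.
\]
By H\"older's inequality,
$\|m\cdot\nabla u\|_2+\|m\cdot\nabla\theta\|_{H^1}\le C(1+\|u\|_{H^2}^{1/2})$. Since
$\dv u=m\cdot\nabla\theta/P_\theta$, the Stokes estimate gives
$\|u\|_{H^2}+\|p\|_{H^1}\le C(1+\|u\|_{H^2}^{1/2})$, which proves the lemma.
\end{proof}

\subsection{Existence and structure of the solution set}
Fix $c_\Omega=c_1/(2C_1)$. Let $\Phi_t$ be the map $\Phi$ for the data $(T_w,tg)$.

\begin{proposition}\label{limit}
Assume \eqref{H} and $g\not\equiv0$. There is an open set $\cO$, contained in some
$\cB_\Lambda$, with the following properties.
\begin{enumerate}
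\item[(a)] For $t\in[0,1]$, $\Phi_t$ has no zero on $\partial\cO$, and
$\deg(\Phi_t,\cO,0)=\pm1$. In particular $\cS=\Phi_1^{-1}(0)\cap\cO$ is nonempty and
compact.
\item[(b)] There are $C>0$ and $\gamma\in(0,1]$ such that
$\operatorname{dist}_E(U,\cS)\le C\|\Phi_1(U)\|_E^{\gamma}$ for all $U\in\overline\cO$.
\item[(c)] For all but finitely many $t\in[0,1]$, the number $\nu(t)$ of nondegenerate
zeros of $\Phi_t$ in $\cO$ is finite and odd.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. The degree.} For large $\Lambda$ let
\[
\cO=\{U\in E:\ \|U\|_E<\Lambda,\ \min\theta>\theta_*/2,\
\|\rho_\theta u\|_3<2C_1\mu\cR\}.
\]
By \eqref{H}, any zero of $\Phi_t$ in $\overline\cO$ satisfies the hypothesis of Lemma
\ref{energy}. Hence $\|m\|_{H^1}+\|m\|_3\le C_1t\mu\cR$. By \eqref{max} and Lemma
\ref{reg}, this zero lies in $\cO$ if $\Lambda$ was chosen large enough. At $t=0$ we
get $m=0$, so the only zero is $U_*$. It has index $\pm1$ by Lemma \ref{rest}.
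Homotopy invariance proves (a).

\emph{Step 2. Reduction to finite dimensions.} Let $\Phi_{t_0}(U_0)=0$ with
$U_0\in\cO$. The operator $\Phi_{t_0}'(U_0)$ is Fredholm of index zero. Let $\pi_0$ and
$\pi_1$ be bounded projections onto its kernel, of dimension $k$, and onto its range.
By the analytic inverse function theorem,
\[
t,\qquad x=\pi_1\Phi_t(U),\qquad y=\pi_0(U-U_0)\in\R^k
\]
are analytic coordinates near $(t_0,U_0)$. In these coordinates
$\Phi_t(U)=x+\phi(t,x,y)$, where $\phi$ takes values in $\ker\pi_1\simeq\R^k$.

Put $f(t,y)=\phi(t,0,y)$. The zeros of $\Phi_t$ are given by $x=0$ and $f(t,y)=0$.
Such a zero is nondegenerate if and only if $\det\partial_yf\ne0$. Moreover
\begin{equation}\label{LS}
\|x\|_E+|f(t,y)|\le C\|\Phi_t(U)\|_E .
\end{equation}

\emph{Step 3. Proof of {\rm(b)}.} The \L ojasiewicz inequality \cite{Loj} states that
a real analytic map $F$ defined near $0\in\R^k$, with $F(0)=0$, satisfies
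$\operatorname{dist}(y,F^{-1}(0))\le C|F(y)|^\gamma$ near $0$ for some
$\gamma\in(0,1]$. Applied to $F=f(1,\cdot)$ and combined with \eqref{LS}, it proves
(b) near each point of $\cS$. Finitely many such neighborhoods cover $\cS$. On the rest
of $\overline\cO$, $\|\Phi_1\|_E$ is bounded below by properness.

\emph{Step 4. Proof of {\rm(c)}.} Extend $f$ holomorphically near
$(t_0,0)\in\mathbb C^{1+k}$. The germ $\{f=0\}$ has finitely many irreducible
components. Let $\Gamma$ be the union, possibly empty, of those on which
$\det\partial_yf\not\equiv0$. It contains all nearby zeros with
$\det\partial_yf\neq0$. By the implicit function theorem, each component of $\Gamma$ is
a curve on which $t$ is not constant.

A holomorphic function on an irreducible curve germ either vanishes identically or has
no zero off the center. Thus $t-t_0$ and $\det\partial_yf$ do not vanish on
$\Gamma\setminus\{(t_0,0)\}$. By the local parametrization of curves \cite{Chirka}, the
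projection $t$ makes this set a finite covering of a punctured disc, with fibers that
shrink to the center as $t\to t_0$. For real $t$ the fiber is invariant under complex
conjugation. The number of its real points therefore has the parity of the degree of
the covering.

We have obtained two facts. First, for real $t\neq t_0$ near $t_0$, the number of
nondegenerate zeros near $U_0$ is finite and has a fixed parity. Second, no point near
$U_0$, other than $U_0$, is a limit of nondegenerate zeros as $t\to t_0$.

The zero set of $\Phi_{t_0}$ in $\cO$ is compact. By the second fact it contains only
finitely many such limits. By compactness again, for $t$ near $t_0$ all nondegenerate
zeros lie in small disjoint neighborhoods of these limits. So, by the first fact,
$\nu(t)$ is finite and of constant parity on a punctured neighborhood of $t_0$ in
$[0,1]$. Covering $[0,1]$ by finitely many neighborhoods, we see that the parity is
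constant outside a finite set. Finally, $\nu(t)=1$ for small $t$, by Step 1 and the
implicit function theorem.
\end{proof}

\section{Existence of the Linearized Problem}

Given a vector field $b$ with $b\cdot n=0$ on $\partial\Omega$, consider
\begin{equation}\label{lin}
-Lu+\nabla p=F,\qquad \dv u+\dv(pb)=G,\qquad u|_{\partial\Omega}=g .
\end{equation}
Results of this type go back to \cite{Valli,BdV}. We include a proof because $b$ need
not vanish on the boundary and we need two levels of regularity.

\begin{lemma}\label{linear}
There are $\delta_1,C>0$, depending only on $\Omega,\mu,\lambda$, with the following
property. Let $\|b\|_{H^3}\le\delta_1$ and $j\in\{1,2\}$. Let $F\in H^{j-1}$ and
$G\in H^j_*$, and let $g\in H^{j+1/2}(\partial\Omega)$ be tangential. Then \eqref{lin}
has a unique solution $(u,p)\in H^{j+1}\times H^j_*$, and
\[
\|u\|_{H^{j+1}}+\|p\|_{H^j}\le C\big(\|F\|_{H^{j-1}}+\|G\|_{H^j}+\|g\|_{H^{j+1/2}}\big).
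\]
\end{lemma}

\begin{proof}
\emph{Step 1. An equation for the pressure.} For $q\in L^2$ let $Wq\in H^1_0$ solve
$-LWq+\nabla q=0$, and put $Aq=\dv Wq$. Then $W:H^i\to H^{i+1}$ and $A:H^i\to H^i_*$ are
bounded for $i=0,1,2$. Testing with $Wq$ and using Ne\v cas' inequality
$\|\Pi q\|_2\le C\|\nabla q\|_{H^{-1}}$ gives the first relation below. Taking the
divergence gives the second:
\begin{equation}\label{A}
\int q\,Aq\ge c\|\Pi q\|_2^2,\qquad \Delta Aq=(2\mu+\lambda)^{-1}\Delta q .
\end{equation}
Let $w$ solve $-Lw=F$ with $w|_{\partial\Omega}=g$. With $u=w+Wp$, problem \eqref{lin}
becomes
\[
Ap+\dv(pb)=f:=G-\dv w\in H^j_* .
\]
It suffices to solve this equation uniquely with $\|p\|_{H^j}\le C\|f\|_{H^j}$.

\emph{Step 2. Tangential derivatives.} Choose a partition of unity with finitely many
boundary charts $x_3=\omega(x_1,x_2)$. In each chart take the fields
$\chi(\partial_i+\partial_i\omega\,\partial_3)$, $i=1,2$, where the cut-off $\chi$
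equals $1$ near the support of the partition function. This gives finitely many $C^3$
fields $Z_i$ tangent to $\partial\Omega$. We claim that, for $p\in H^2$,
\begin{align}
&\|p\|_{H^2}\le C\Big(\|\Delta p\|_2+\sum_{i,l}\|Z_iZ_lp\|_2+\|p\|_{H^1}\Big),\label{norm}\\
&\|[Z_iZ_l,A]p\|_2\le C\|p\|_{H^1}.\label{comm}
\end{align}

In the interior, \eqref{norm} is elliptic regularity. Near the boundary, localize $p$
and flatten the boundary, obtaining $q\in H^2(\R^3_+)$. Let $\nabla'$ be the tangential
gradient. The right side of \eqref{norm} controls $\nabla'^2q$. The expression for
$\Delta$ controls $\partial_3^2q$ in terms of that right side and
$\nabla'\partial_3q$. The last quantity is absorbed by means of
\[
\|\nabla'\partial_3q\|_2^2\le C\|\nabla'^2q\|_2\|\partial_3^2q\|_2 ,
\]
which follows from the tangential Fourier transform and the inequality
$\|\varphi'\|_2^2\le C\|\varphi\|_2\|\varphi''\|_2$ on the half-line.

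For \eqref{comm}, let $Y=Z_iZ_l$. Then $YWp\in H^1_0$, and
\[
-L(YWp-WYp)=[Y,L]Wp-[Y,\nabla]p .
\]
These commutators have orders three and two. The right side is therefore bounded in
$H^{-1}$ by $C(\|Wp\|_{H^2}+\|p\|_{H^1})\le C\|p\|_{H^1}$. Hence
$\|YWp-WYp\|_{H^1}\le C\|p\|_{H^1}$, and taking the divergence gives \eqref{comm}.

\emph{Step 3. A priori estimates.} If $q\in L^2$ and $b\cdot\nabla q\in L^2$, then
\begin{equation}\label{skew}
\int q\,b\cdot\nabla q=-\frac12\int q^2\dv b .
\end{equation}
Indeed, $b$ is Lipschitz, so Friedrichs' commutator lemma gives
$\dv(q^2b)=2q\,b\cdot\nabla q+q^2\dv b$ in $\mathcal D'(\Omega)$. Test this with
cut-offs that vanish near $\partial\Omega$ and depend only on the distance $d$. Since
$|b\cdot\nabla d|\le Cd$, the contribution of the cut-off tends to zero.

For $s\in[0,1]$ let $A_s=(1-s)I+sA$. Let $\mathcal D$ be the Banach space
$\{p\in H^2_*:\dv(pb)\in H^2\}$ with the graph norm. Suppose $A_sp+\dv(pb)=f$ with
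$p\in H^1_*$. Testing with $p$ gives, for $\delta_1$ small,
\begin{equation}\label{L2}
\|p\|_2\le C\|f\|_2 .
\end{equation}

Now let $p\in\mathcal D$, and put $q=Yp$, where $Y=\Delta$ or $Y=Z_iZ_l$. By the Sobolev
embedding,
\[
\|Y\dv(pb)-b\cdot\nabla q\|_2\le C\delta_1\|p\|_{H^2}.
\]
Together with \eqref{A} and \eqref{comm}, this yields
\[
\tilde Aq+b\cdot\nabla q=\tilde f,\qquad
\|\tilde f\|_2\le C\big(\|f\|_{H^2}+\|p\|_{H^1}+\delta_1\|p\|_{H^2}\big).
\]
Here $\tilde A=1-s+s/(2\mu+\lambda)$ if $Y=\Delta$, and $\tilde A=A_s$ otherwise. In
the second case $|\int q|\le C\|p\|_{H^1}$, because $Z_i$ is tangent. So in both cases
$\int q\tilde Aq\ge c\|q\|_2^2-C\|p\|_{H^1}^2$, and \eqref{skew} gives
\[
\|q\|_2\le C\big(\|f\|_{H^2}+\|p\|_{H^1}+\delta_1\|p\|_{H^2}\big).
\]
We sum over $Y$, use \eqref{norm}, interpolate $H^1$ between $L^2$ and $H^2$, and use
\eqref{L2}. For small $\delta_1$ we obtain, uniformly in $s$,
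\begin{equation}\label{H2}
\|p\|_{H^2}+\|\dv(pb)\|_{H^2}\le C\|f\|_{H^2}.
\end{equation}

\emph{Step 4. Existence.} Let $s=0$ and $f\in H^2_*$. Extend $b$ and $f$ to $\R^3$, and
solve $p-\tau\Delta p+\dv(pb)=f$ there by the Lax--Milgram lemma, for $\tau>0$.
Differentiating twice gives $\|p\|_{H^2}\le C\|f\|_{H^2}$ uniformly in $\tau$, provided
$\delta_1$ is small. Let $\tau\to0$ and restrict to $\Omega$. The limit has zero mean
because $b\cdot n=0$, so it lies in $\mathcal D$.

By \eqref{H2} and the method of continuity, $p\mapsto A_sp+\dv(pb)$ is an isomorphism
from $\mathcal D$ onto $H^2_*$ for every $s\in[0,1]$. This settles $j=2$.
Interpolating between \eqref{L2} and \eqref{H2}, the inverse is also bounded in the
$H^1$ norm. The case $j=1$ follows by density, with uniqueness from \eqref{L2}.
\end{proof}

\section{Uniform Estimates in Mach Number}

Put $\eta=\e^2$ and drop the superscript $\e$. We have $\rho\theta=\bar P+\eta p$, and
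the mass constraint becomes
\begin{equation}\label{rho}
\bar P=P_\theta\Big(1-\frac\eta M\int\frac p\theta\Big),\qquad
\rho=\frac{\bar P+\eta p}{\theta}.
\end{equation}
The continuity equation can be written
$\rho\theta\dv u=\rho u\cdot\nabla\theta-\eta u\cdot\nabla p$. By this and
\eqref{proj}, problem \eqref{NS}--\eqref{BC} is equivalent to \eqref{rho}, the boundary
conditions $u=g$ and $\theta=T_w$, and
\begin{equation}\label{resc}
\left\{\begin{aligned}
&\kappa\Delta\theta=2\rho u\cdot\nabla\theta-\eta\big(u\cdot\nabla p+\Psi(\nabla u)\big),\\
&-Lu+\nabla p=-\rho u\cdot\nabla u,\\
&\dv u+\eta\bar P^{-1}\dv(pu)=\bar P^{-1}\Pi(\rho u\cdot\nabla\theta).
\end{aligned}\right.
\end{equation}
All the terms that distinguish \eqref{resc} from the limiting problem are at least
quadratic in $(u,p)$. The relevant small parameter is therefore $\eta$ times the size
of $(u,p)$. This lets us treat small Mach number and weak creep together.

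\subsection{The compressible fixed point map}

\begin{lemma}\label{map}
For each $\Lambda\ge1$ there are $C_\Lambda,\delta_\Lambda>0$ with the following
property. Assume
\[
\|T_w\|_{H^{5/2}}\le\Lambda,\qquad \|g\|_{H^{5/2}}\le\ell\le\Lambda,\qquad
0<\eta\ell\le\delta_\Lambda ,
\]
and let $\cB=\{U\in\cB_\Lambda:\|u\|_{H^2}\le\ell\}$. There is a continuous compact map
$\cT_\eta:\cB\to E$ such that $U^+=\cT_\eta U$ and $U_0^+=\cT_0U$ satisfy
\begin{align}
&N(U^+)\le C_\Lambda\ell,\qquad \|\theta^+\|_{H^3}\le C_\Lambda,\label{b1}\\
&\|U^+-U^+_0\|_E+\|\theta^+-\theta^+_0\|_{H^3}\le C_\Lambda\eta\ell^2 .\label{b2}
\end{align}
Every fixed point of $\cT_\eta$ gives a strong solution of \eqref{NS}--\eqref{BC} with
$\rho\ge C_\Lambda^{-1}$ and $\|\rho-\rho_\theta\|_{H^2}\le C_\Lambda\eta\ell$.
\end{lemma}

\begin{proof}
\emph{Step 1. Definition.} For $R>0$, to be chosen, let
\[
K_R=\{(u,p)\in H^3\times H^2_*:\ u\cdot n|_{\partial\Omega}=0,\
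\|u\|_{H^3}+\|p\|_{H^2}\le R\}.
\]
This is a compact convex subset of the Hilbert space $H^2\times H^1_*$. For $U\in\cB$
let $(\hat u,\hat p)$ be the nearest point of $K_R$ to $(u,p)$. It depends continuously
on $U$. Define $\bar P$ and $\rho$ by \eqref{rho} with $\hat p$ in place of $p$.

Assume that $\eta R(1+R)\le\delta$, where $\delta=\delta(\Lambda)$ is small. Below, $C$
depends on $\Lambda$ but not on $R,\ell,\eta$. We have
\begin{equation}\label{rho2}
|\bar P-P_\theta|+\|\rho-\rho_\theta\|_{H^2}\le C\eta R,\qquad \bar P,\rho\ge C^{-1}.
\end{equation}
First solve
\[
\kappa\Delta\theta^+=2\rho u\cdot\nabla\theta
-\eta\big(\hat u\cdot\nabla\hat p+\Psi(\nabla\hat u)\big),\qquad
\theta^+|_{\partial\Omega}=T_w .
\]
Then let $(u^+,p^+)$ solve \eqref{lin} with
\[
b=\eta\hat u/\bar P,\qquad F=-\rho u\cdot\nabla u,\qquad
G=\bar P^{-1}\Pi(\rho u\cdot\nabla\theta^+).
\]
Lemma \ref{linear} applies because $\|b\|_{H^3}\le C\delta$.

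\emph{Step 2. Bounds and fixed points.} We have
$\|\theta^+\|_{H^3}\le C(1+\eta R^2)\le C$. Hence
$\|F\|_{H^1}+\|G\|_{H^2}\le C\ell$, and $N(U^+)\le C_2\ell$ with $C_2=C_2(\Lambda)$.
Choose $R=C_2\ell$, and then choose $\delta_\Lambda$ with
$C_2(1+C_2\Lambda)\delta_\Lambda\le\delta$. This proves \eqref{b1} and the compactness
of $\cT_\eta$.

Moreover $(u^+,p^+)\in K_R$. At a fixed point we therefore have
$(\hat u,\hat p)=(u,p)$, so \eqref{rho} and \eqref{resc} hold. The assertions about
$\rho$ follow from \eqref{rho2}.

If $U_i\to U$ in $E$, then the $\cT_\eta U_i$ are precompact in $E$ by \eqref{b1}. Each
limit point solves the linear problems that define $\cT_\eta U$. Their unique
solvability proves continuity.

\emph{Step 3. Comparison with $\cT_0$.} Subtracting the first line of \eqref{T0} and
using \eqref{rho2}, we get
\[
\|\theta^+-\theta^+_0\|_{H^3}\le C(\eta R\ell+\eta R^2)\le C\eta\ell^2 .
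\]
The pair $(u^+-u_0^+,p^+-p_0^+)$ solves a Stokes problem with zero boundary value. Its
force is $-(\rho-\rho_\theta)u\cdot\nabla u$, and its divergence is
\[
\bar P^{-1}\Pi(\rho u\cdot\nabla\theta^+)
-P_\theta^{-1}\Pi(\rho_\theta u\cdot\nabla\theta_0^+)-\dv(p^+b).
\]
These are $O(\eta\ell^2)$ in $L^2$ and $H^1$ respectively. Here we use
$\|\dv(p^+b)\|_{H^1}\le C\|p^+\|_{H^2}\|b\|_{H^2}$. This proves \eqref{b2}.
\end{proof}

The temperature component of $\cT_0$ is Lipschitz from $\cB_\Lambda$ to $H^3$. So if
$U^\e$ is a fixed point of $\cT_\eta$ and $U_0\in\cB_\Lambda$ solves \eqref{Lim}, Lemma
\ref{map} gives \eqref{unif} and
\begin{equation}\label{err}
\|\Phi(U^\e)\|_E\le C\e^2,\qquad \cE^\e(U_0)\le C\big(\|U^\e-U_0\|_E+\e^2\big).
\end{equation}

\subsection{Local uniqueness}

\begin{lemma}\label{uniq}
Let $U_0$ be a nondegenerate solution of \eqref{Lim} for some data, and let $K>0$.
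There is $r>0$ with the following property. For any $\e\in(0,1]$ and any data $(T_w,g)$
with $\|T_w\|_{H^{5/2}}\le K$, problem \eqref{NS}--\eqref{BC} has at most one strong
solution with
\[
\|U-U_0\|_E\le r,\qquad N(U)\le K,\qquad \eta N(U)\le r .
\]
\end{lemma}

\begin{proof}
Suppose not. Along a sequence $r\to0$ there are pairs of solutions $U^1\ne U^2$, each
pair having the same data and the same $\eta$. They converge to $U_0$ in $E$, and
\[
\sigma:=\eta\big(N(U^1)+N(U^2)\big)\to0 .
\]
By \eqref{resc}, $\theta^1$ and $\theta^2$ are bounded in $H^3$. For any quantity $f$
write
\[
\dot f=(f^1-f^2)/\|U^1-U^2\|_E ,
\]
so that $\|\dot U\|_E=1$. Put $X=\|\dot u\|_{H^1}+\|\dot\theta\|_{H^1}+\sigma$.

By \eqref{rho}, the quantities $(\bar P-P_\theta)^{\cdot}$ and
$(\rho-\rho_\theta)^{\cdot}$ are $O(\eta)$ in $\R$ and $H^1$. In \eqref{resc}, $\rho$
and $\bar P$ always appear multiplied by $u$. Their contribution to the differenced
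equations is therefore $O(\sigma)$. Also
$\eta\|(u\cdot\nabla p+\Psi(\nabla u))^{\cdot}\|_2\le C\sigma$. The first equation of
\eqref{resc} now gives $\|\dot\theta\|_{H^2}\le CX$.

The pair $(\dot u,\dot p)$ solves \eqref{lin} with zero boundary value,
$b=\eta u^1/\bar P^1$, and
\[
F=-(\rho u\cdot\nabla u)^{\cdot},\qquad
G=\big(\bar P^{-1}\Pi(\rho u\cdot\nabla\theta)\big)^{\cdot}
-\eta\dv\big(p^2\,(u/\bar P)^{\cdot}\big).
\]
The last term is $O(\sigma)$ in $H^1$, since $\eta\|p^2\|_{H^2}\le\sigma$ and
$(u/\bar P)^{\cdot}$ is bounded in $H^2$. The product rules and the bound on
$\dot\theta$ give $\|F\|_2+\|G\|_{H^1}\le CX$. Lemma \ref{linear} with $j=1$ yields
$1=\|\dot U\|_E\le CX$.

By Rellich's theorem, a subsequence of $\dot U$ converges weakly in $E$ to some
$V\ne0$. All the terms containing $\eta$, including $\dv(\dot p\,b)$, are $O(\sigma)$
in $L^2$. Passing to the limit gives $\Phi'(U_0)V=0$, a contradiction.
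\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $g\equiv0$, the rest state $(\rho_{\theta_h},0,\theta_h)$ solves
\eqref{NS}--\eqref{BC} for every $\e$. Both claims then follow from Lemma \ref{rest}.

Let $g\not\equiv0$, and take $\cO$ and $\cS$ from Proposition \ref{limit}. Enlarge
$\Lambda$ so that it also bounds the data, and apply Lemma \ref{map} with
$\ell=\Lambda$. By properness, $\inf_{\partial\cO}\|\Phi\|_E>0$. By \eqref{b2}, for
small $\e$ the linear homotopy from $\Phi$ to $I-\cT_\eta$ has no zero on
$\partial\cO$. Hence
\[
\deg(I-\cT_\eta,\cO,0)=\deg(\Phi,\cO,0)=\pm1 .
\]
So $\cT_\eta$ has a fixed point $U^\e\in\cO$, which gives a strong solution satisfying
\eqref{unif}. Proposition \ref{limit}(b) and \eqref{err} prove (i) with
$\alpha=2\gamma$. Part (ii) follows from Proposition \ref{limit}(c), since an odd
number is not zero.
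\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1. Nondegenerate solutions.} On a small ball about $U_0$ we have
$\|\Phi(U)\|_E\ge c\|U-U_0\|_E$, and $\Phi$ has degree $\pm1$ there. The preceding
argument, with this ball in place of $\cO$, gives a fixed point $U^\e$ in the ball for
small $\e$. Then \eqref{err} yields \eqref{rate}. Uniqueness follows from Lemma
\ref{uniq} as soon as $\e^2K\le r$. This proves (i).

\emph{Step 2. Weak creep.} Let $\Phi_*$ be the map $\Phi$ for the data $(T_0,0)$. Its
zero $U_*=(0,0,\theta_h)$ is nondegenerate by Lemma \ref{rest}. Fix
$\Lambda\ge1+\|T_0\|_{H^{5/2}}$ so that $\cB_\Lambda$ contains a ball about $U_*$. Let
$r_0\le1$ be a radius given by Lemma \ref{uniq} for $U_*$ and $K=\Lambda$. That lemma
gives the asserted uniqueness for all $\e\le1$.

Let $B_r$ be the ball of radius $r$ about $U_*$ in $E$. Take $r\le1$ so small that
$B_r\subset\cB_\Lambda$, $r\le\delta_\Lambda$ and $(1+C_\Lambda)r\le r_0$. Let
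$\delta\le r$. Lemma \ref{map} applies with $\ell=r$ for \emph{all} $\eta\le1$. For
small $r$ and all $\eta\in[0,1]$,
\[
\|\Phi_*(U)\|_E\ge cr\ \text{ on }\partial B_r,\qquad
\|(I-\cT_\eta)(U)-\Phi_*(U)\|_E\le C(r^2+\delta)\ \text{ on }\overline B_r .
\]
Choose $r$, and then $\delta$, so that $C(r^2+\delta)<cr$. Then $I-\cT_\eta$ has degree
$\pm1$ in $B_r$ for every $\eta\in[0,1]$. We obtain a solution $U_0\in B_r$ of
\eqref{Lim} and fixed points $U^\e\in B_r$. By \eqref{b1}, the latter lie in the
uniqueness class.

For small $r$ and $\delta$, $\Phi'$ is uniformly close on $B_r$ to the invertible
operator $\Phi_*'(U_*)$. Therefore
$\|U^\e-U_0\|_E\le C\|\Phi(U^\e)-\Phi(U_0)\|_E=C\|\Phi(U^\e)\|_E$. Now \eqref{err}
gives \eqref{rate}, which proves (ii).

\emph{Step 3. Optimality.} Suppose that along a sequence $\e\to0$, with $U_0$ allowed
to depend on $\e$,
\[
\|\rho^\e-\rho_0\|_{H^2}+\|\theta^\e-\theta_0\|_{H^2}=o(\eta).
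\]
Since $\eta\nabla p^\e=\nabla(\rho^\e\theta^\e-\rho_0\theta_0)$, we have
$\nabla p^\e\to0$ in $H^1$.

For both systems $\int\rho u\cdot\nabla\theta=0$. Integrating the two heat equations
therefore gives
\[
\eta\int\big(u^\e\cdot\nabla p^\e+\Psi(\nabla u^\e)\big)
=-\kappa\int\Delta(\theta^\e-\theta_0)=o(\eta).
\]
Thus $\int\Psi(\nabla u^\e)\to0$. Since $2\mu+3\lambda\ge0$, we have
$|\mathbb S|^2\le C\Psi$. Hence $\mathbb S(\nabla u^\e)\to0$ in $L^2$, and also in
$H^1$ by interpolation with \eqref{unif}.

Testing the momentum equation with the position vector $x$, we find
\[
\int\rho^\e|u^\e|^2=\int x\cdot\big(\nabla p^\e-\dv\mathbb S(\nabla u^\e)\big)\to0 .
\]
So $u^\e\to0$ in $L^2$, and in $H^1$ by \eqref{unif}. This contradicts
$u^\e|_{\partial\Omega}=g\not\equiv0$, and (iii) is proved.
\end{proof}

\end{document}
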